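# A short proof of well-posedness for KdV on an interval with general boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capistrano-Filho, Sun and Zhang proved that the Korteweg–de Vries equation on a bounded interval is locally well-posed in $H^s$, $s\ge0$, with sharp Kato smoothing, under four classes of boundary conditions. We give a short proof of their full result. One elementary estimate for $v'''+\lambda v=f$ treats all the boundary conditions at once and replaces the explicit boundary integral operators. It gains two derivatives on the forcing, so a single contraction in $L^2$, followed by a bootstrap, reaches every admissible $s$.

## 1. Introduction

Let $I=(0,L)$. We consider real solutions of

$$
u_t+u_x+u_{xxx}+uu_x=0\quad(x\in I,\ t>0),\qquad u(\cdot,0)=\phi,\qquad Bu=h. \tag{1}
$$

Here $B=(B_1,B_2,B_3)$ has real constant coefficients:

$$
B_iv=\sum_{l=0}^{m_i}\big(a_{il}\,v^{(l)}(0)+b_{il}\,v^{(l)}(L)\big),\qquad m_i\in\{0,1,2\}.
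$$

We assume only that

$$
a_{1m_1}\ne0,\qquad a_{im_i}=0\ne b_{im_i}\quad(i=2,3),\qquad m_2\ne m_3. \tag{H}
$$

Call $s$ *admissible* if $s\ge0$ and $s\notin\{\frac12,\frac32,\dots\}$.

### Previous results

Bubnov [4] and Kramer–Zhang [14] treated separated boundary conditions under sign restrictions on the coefficients. For the data $u(0,t),u(L,t),u_x(L,t)$, well-posedness for $s\ge0$ is due to Bona–Sun–Zhang [2]; see also Faminskii [9]. For the data $u(0,t),u_x(L,t),u_{xx}(L,t)$, the theory began with Colin–Ghidaglia [7]. These two special problems have also been solved for some negative $s$ [3, 10, 13], a range we do not consider.

The best result I know for general boundary conditions is that of Capistrano-Filho, Sun and Zhang [5, Theorems 1.1–1.4], surveyed in [6]. Their four cases are (H) with

$$
m_1,m_2\in\{0,2\},\qquad m_3=1,\qquad b_{1m_1}=0.
$$

They take admissible $s$, $\phi\in H^s_0(I)$, and $h_i\in H^{(s+1-m_i)/3}(0,T)$ with vanishing traces at $t=0$. They obtain local well-posedness, sharp Kato smoothing and analytic dependence. The lifespan depends only on the size of the data at $s=0$.

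Their proof uses four Cramer's-rule representations, the asymptotics of 36 quotients of determinants, and an exponential-integral lemma. It then uses a variable-coefficient linear theory and Tartar's nonlinear interpolation, and refers to earlier work for $s>3$. I know of no other proof in this generality. The recent method of Özsarı–Mantzavinos–Kalimeris [17] treats the boundary conditions of [2] by reducing them to the half-line theory.

### Statement

Sobolev spaces on intervals are spaces of restrictions. Put

$$
X^s=H^s(I)\times\prod_{i=1}^3H^{(s+1-m_i)/3}(0,T),\qquad Z_T=C([0,T];L^2(I))\cap L^2(0,T;H^1(I)).
$$

Let $Y^s$ be the Banach space of functions on $I\times\mathbb R$ such that

$$
v\in C_b(\mathbb R;H^s(I))\cap L^2(\mathbb R;H^{s+1}(I)),\qquad \partial_x^lv\in C\big(\bar I;H^{(s+1-l)/3}(\mathbb R)\big)\quad(l=0,1,2).
$$

The last condition is the sharp Kato smoothing property. Let $Y^s_T$ be the space of restrictions to $0<t<T$, with the quotient norm.

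The equation is understood in distributions. For a solution $u\in Z_T$ and $\eta\in C_c^\infty(0,T)$, it gives $\int u\eta\,dt\in H^3(I)$. We define $Bu$ by $\langle Bu,\eta\rangle=B\int u\eta\,dt$. For solutions in $Y^0_T$ this agrees with the usual traces.

Given $\phi\in H^s(I)$, define $\phi_k\in H^{s-3k}(I)$ for $3k\le s$ by

$$
\phi_0=\phi,\qquad \phi_{k+1}=-\phi_k'-\phi_k'''-\sum_{j=0}^k\binom kj\phi_j\phi_{k-j}'.
$$

We call $(\phi,h)\in X^s$ *$s$-compatible* if

$$
h_i^{(k)}(0)=B_i\phi_k\qquad\text{whenever }3k+m_i<s-\tfrac12. \tag{2}
$$

These are exactly the indices for which the trace $h_i^{(k)}(0)$ is defined.

**Theorem.** *Assume (H), and let $T,r>0$. There is $T_*\in(0,T]$, depending only on $L,B,T,r$, with the following property. For each admissible $s$ there is a real analytic map*

$$
\Phi:\ \{d\in X^s:\ \|d\|_{X^0}<r\}\longrightarrow Y^s_{T_*}
$$

*such that $\Phi(d)$ solves (1) on $[0,T_*]$ whenever $d=(\phi,h)$ is $s$-compatible. This solution is unique in $Z_{T_*}$.*

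This contains Theorems 1.1–1.4 of [5]. Indeed, the map $\phi\mapsto\phi_k$ is continuous from $H^s$ to $H^{s-3k}$ and preserves $C_c^\infty(I)$. Hence both sides of (2) vanish for the data of [5]. Those data form a closed linear subspace of $X^s$, and the restriction of $\Phi$ to it is analytic.

### What is new

The contribution is the proof, which makes two simplifications.

1. Lemma 1 replaces the boundary integral operators and the case analysis. It absorbs the lower-order boundary terms at the same time.
2. The forcing is measured one derivative below the solution. Higher regularity then follows by substitution, with no further smallness condition, linearized problem or nonlinear interpolation.

The same argument gives somewhat more than [5] states: all boundary conditions satisfying (H), general compatible data, and uniqueness in $Z_{T_*}$.

Several ingredients are classical. The Laplace transform in time is used in [2, 5]. The splitting into incoming and outgoing modes follows Kreiss [15]; see Audiard [1] for dispersive equations. The weak interaction between the two endpoints is exploited in [9, 10, 17]. Lemma 3 is the computation of Kenig–Ponce–Vega [12], and the $L^2$ contraction is of the type used in [2, 18]. Smoothing of the nonlinear part is familiar in other KdV settings [8]. We use no theorem from these papers.

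## 2. Notation and textbook facts

Write $\|\cdot\|_\alpha$ for the norm of $H^\alpha(I)$. Spaces are complexified when we take Fourier transforms or interpolate. We use the contraction principle, the analytic implicit function theorem, and the following facts.

**(S1)** Sobolev spaces form a complex interpolation scale, and a single extension operator maps $H^\alpha(I)$ to $H^\alpha(\mathbb R)$ for all $\alpha$ in any bounded subset of $[0,\infty)$ [16, Ch. 1]. For $\alpha\ge0$ we have $\|v\|_{\alpha+3}\lesssim\|v\|_0+\|v'''\|_\alpha$. The interpolation inequality and Young's inequality give

$$
\rho^{\beta-\alpha}\|v\|_\alpha\le\varepsilon\|v\|_\beta+C_\varepsilon\,\rho^\beta\|v\|_0\qquad(0\le\alpha<\beta;\ \rho,\varepsilon>0). \tag{3}
$$

**(S2)** Let $\alpha>-\frac12$ with $\alpha\notin\{\frac12,\frac32,\dots\}$. If $g\in H^\alpha(\mathbb R)$ and $g^{(k)}(0)=0$ for $0\le k<\alpha-\frac12$, then $\|\mathbf 1_{t>0}\,g\|_{H^\alpha}\lesssim\|g\|_{H^\alpha}$. See [16, Ch. 1, §11], and use duality for $\alpha<0$. In particular, uniformly in $t$,

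$$
\Big|\int_{-\infty}^t pq\,dt'\Big|\lesssim\|p\|_{H^{1/3}(\mathbb R)}\|q\|_{H^{-1/3}(\mathbb R)}. \tag{4}
$$

**(S3)** Multiplication maps $H^\alpha(\mathbb R)\times H^\beta(\mathbb R)$ boundedly to $H^\delta(\mathbb R)$ if $\alpha,\beta\ge0$, $\delta\le\min(\alpha,\beta)$ and $\delta<\alpha+\beta-\frac12$ [11, Theorem 8.3.1]. Also $H^{1/3}(\mathbb R)\subset L^6(\mathbb R)$, and $\|v\|_{L^\infty(I)}^2\lesssim\|v\|_0\|v\|_1$.

## 3. The key estimate

**Lemma 1.** *There are $\gamma\ge1$ and $C$, depending only on $L$ and $B$, with the following property. Let $\operatorname{Re}\lambda\ge\gamma$ and $\rho=|\lambda|^{1/3}$. For $f\in L^2(I)$ and $g\in\mathbb C^3$, the problem*

$$
v'''+\lambda v=f,\qquad Bv=g
$$

*has a unique solution $v\in H^3(I)$, and*

$$
\sum_{l=0}^2\rho^{2-l}\|v^{(l)}\|_{L^\infty}\le CD,\qquad D:=\|f\|_0+\sum_{i=1}^3\rho^{2-m_i}|g_i|. \tag{5}
$$

**Proof.** Let $v\in H^3(I)$ be a solution with $\operatorname{Re}\lambda\ge1$. Put $\omega=e^{2\pi\mathrm i/3}$ and $\mu_j=-\omega^j\lambda^{1/3}$ for $j=0,1,2$, where $|\arg\lambda^{1/3}|<\pi/6$. Then $\operatorname{Re}\mu_0\le-\rho/2$, while $\operatorname{Re}\mu_1$ and $\operatorname{Re}\mu_2$ are positive. The functions

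$$
w_j=v''+\mu_jv'+\mu_j^2v
$$

satisfy $w_j'-\mu_jw_j=f$. Integrating $w_0$ from the left and $w_1,w_2$ from the right gives

$$
|w_0(x)|\le e^{-\rho x/2}|w_0(0)|+\|f\|_{L^1},\qquad |w_j(x)|\le|w_j(L)|+\|f\|_{L^1}\quad(j=1,2). \tag{6}
$$

Since $1+\omega+\omega^2=0$,

$$
3\mu_0^{2-l}v^{(l)}=w_0+\omega^{l+1}w_1+\omega^{2(l+1)}w_2\qquad(l=0,1,2). \tag{7}
$$

Let $M=\max_j\|w_j\|_{L^\infty}$ and $E=D+M/\rho$. By (7), $\rho^{2-l}|v^{(l)}|\le M$. Multiply the condition $B_iv=g_i$ by $3\mu_0^{2-m_i}$. The terms with $l<m_i$ become $O(M/\rho)$, so

$$
a_{im_i}W_i(0)+b_{im_i}W_i(L)=O(E),\qquad W_i:=w_0+\zeta_iw_1+\zeta_i^2w_2,\quad\zeta_i:=\omega^{m_i+1}. \tag{8}
$$

We now bound the three modes in turn.

* By (6) and $e^{-\rho L/2}\lesssim1/\rho$, we have $w_0(L)=O(E)$.
* By (H) and (8), $w_1(L)+\zeta_iw_2(L)=O(E)$ for $i=2,3$. Since $\zeta_2\ne\zeta_3$, both $w_1(L)$ and $w_2(L)$ are $O(E)$. By (6), $w_1,w_2=O(E)$ on $\bar I$.
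* Now (8) with $i=1$ gives $w_0(0)=O(E)$. By (6), $w_0=O(E)$ on $\bar I$.

Thus $M\le C_1(D+M/\rho)$, with $C_1$ depending only on $L$ and $B$. Choosing $\gamma\ge\max(1,8C_1^3)$ gives $M\le2C_1D$, which proves (5).

In particular, $B$ is injective on the three-dimensional kernel of $\partial_x^3+\lambda$. It therefore maps this kernel onto $\mathbb C^3$, which gives existence and uniqueness. ∎

## 4. The linear problem on the whole time axis

Fix this $\gamma$ and put

$$
P=\partial_t+\partial_x^3+\gamma,\qquad \rho=\rho(\tau)=|\gamma+\mathrm i\tau|^{1/3}.
$$

A hat denotes the Fourier transform in $t$. The spaces of boundary data and forcing terms are

$$
G^s=\prod_{i=1}^3H^{(s+1-m_i)/3}(\mathbb R),\qquad
F^s=\begin{cases}H^{(s-1)/3}(\mathbb R;L^2(I)),&0\le s\le1,\\[2pt] H^{(s-1)/3}(\mathbb R;L^2(I))\cap L^2(\mathbb R;H^{s-1}(I)),&s\ge1.\end{cases}
$$

A subscript $T$ again denotes restriction to $0<t<T$.

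The spaces $F^s$ with $s\ge1$ form an interpolation scale. Indeed, extension in $x$ and the space-time Fourier transform make them retracts of the $L^2$ spaces with weights $(\rho+|\xi|)^{s-1}$. We also have

$$
\partial_t^k:F^s\to C_b(\mathbb R;H^{s-3k-3}(I))\quad\text{is bounded if }3k+3\le s. \tag{9}
$$

To see this, note that (3) gives $\rho^{3k+2}\|\hat f\|_{s-3k-3}\lesssim\|\hat f\|_{s-1}+\rho^{s-1}\|\hat f\|_0$. Since $\rho^{-2}\in L^2(d\tau)$, the function $|\tau|^k\|\hat f\|_{s-3k-3}$ is integrable.

Define $v=R(f,g)$ by letting $\hat v(\cdot,\tau)$ be the solution in Lemma 1 with $\lambda=\gamma+\mathrm i\tau$ and data $\hat f(\cdot,\tau),\hat g(\tau)$. The solution operator of Lemma 1 is holomorphic in $\lambda$, being the inverse of an affine family of bounded operators $H^3\to L^2\times\mathbb C^3$. By uniqueness in that lemma, real data give real $v$.

**Proposition 2.** *For every $s\ge0$, the map $R:F^s\times G^s\to Y^s$ is bounded, and $v=R(f,g)$ satisfies $Pv=f$, $Bv=g$. If $f$ and $g$ vanish for $t<t_0$, so does $v$.*

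**Proof.** *Kato smoothing.* Multiplying (5) by $\rho^{s-1}$ gives

$$
\sum_{l=0}^2\rho^{s+1-l}\|\partial_x^l\hat v\|_{L^\infty(I)}\lesssim\rho^{s-1}\|\hat f\|_0+\sum_{i=1}^3\rho^{s+1-m_i}|\hat g_i|. \tag{10}
$$

The $L^2(d\tau)$ norm of the right side is controlled by the data. Plancherel's theorem and dominated convergence give the bounds for $\partial_x^lv$ in $C(\bar I;H^{(s+1-l)/3}(\mathbb R))$. Inverting the Fourier transform gives $Pv=f$ and $Bv=g$.

*The bound in $L^2(\mathbb R;H^{s+1})$.* We use $\hat v'''=\hat f-\lambda\hat v$. If $s<2$, then (3) with $(\alpha,\beta)=(s+1,3)$ gives

$$
\|\hat v\|_{s+1}\lesssim\rho^{s-2}\|\hat f\|_0+\rho^{s+1}\|\hat v\|_0.
$$

If $s\ge2$, the equation gives $\hat v\in H^{s+1}(I)$ and $\|\hat v\|_{s+1}\lesssim\|\hat f\|_{s-2}+\rho^3\|\hat v\|_{s-2}$. Then (3) with $(\alpha,\beta)=(s-2,s+1)$ and small $\varepsilon$ gives

$$
\|\hat v\|_{s+1}\lesssim\|\hat f\|_{s-2}+\rho^{s+1}\|\hat v\|_0.
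$$

In both cases (10) finishes the estimate.

*The bound in $C_b(\mathbb R;H^s)$.* Data whose Fourier transforms have compact support in $\tau$ are dense. For such data, $v\in H^k(\mathbb R;H^3\cap H^{s+1})$ for every $k$. It therefore suffices to bound $\|v(t)\|_s$ for these data, uniformly in $t$.

For $s=0$, multiply $Pv=f$ by $v$ and integrate:

$$
\tfrac12\|v(t)\|_0^2\le\int_{-\infty}^t\Big(\int_Ifv\,dx-\big[vv_{xx}-\tfrac12v_x^2\big]_{x=0}^{x=L}\Big)dt'.
$$

We have already bounded $v$, $v_x$ and $v_{xx}$ in $H^{1/3}(\mathbb R)$, $L^2(\mathbb R)$ and $H^{-1/3}(\mathbb R)$ respectively, uniformly in $x$. Also $F^0=L^2(I;H^{-1/3}(\mathbb R))$. By (4), the right side is at most $C\|(f,g)\|^2_{F^0\times G^0}$.

For $s=3n$, apply this bound to $\partial_t^kv=R(\partial_t^kf,\partial_t^kg)$ for $0\le k\le n$. Then use (9) and

$$
\partial_x^3\partial_t^kv=\partial_t^kf-\partial_t^{k+1}v-\gamma\,\partial_t^kv.
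$$

Induction on $j$ bounds $\|\partial_t^kv(t)\|_{3j}$ whenever $k+j\le n$. In particular, it bounds $\|v(t)\|_{3n}$.

For the remaining $s$, interpolate the linear map $(f,g)\mapsto v(t)$ between consecutive multiples of $3$. For $s>3$, use the scale $F^s\times G^s$. For $0<s<3$, use the scale $H^{(s-1)/3}(\mathbb R;L^2)\times G^s$. This is allowed because the argument for $s=3$ needed only $f\in H^{2/3}(\mathbb R;L^2)\subset C_b(\mathbb R;L^2)$.

*Causality.* By translation and density, assume that $t_0=0$ and that $f,g$ are smooth in $t$ with compact support in $(0,\infty)$. Then $\hat f,\hat g$ are holomorphic and rapidly decreasing in $\operatorname{Im}\tau\le0$. In this half-plane $\operatorname{Re}\lambda\ge\gamma$, so Lemma 1 shows that $\hat v$ has the same properties. For $t<0$, closing the contour in this half-plane gives $\int e^{\mathrm i\tau t}\hat v\,d\tau=0$. ∎

## 5. Initial data

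Let $T>0$ be arbitrary, and fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $[0,T]$.

**Lemma 3.** *For $s\ge0$ there is a bounded linear map $A:H^s(I)\to Y^s$ such that $(A\phi)(0)=\phi$ and $PA\phi=0$ for $0<t<T$.*

**Proof.** Extend $\phi$ to $\mathbb R$, and let $q$ be the spatial Fourier transform of the extension. Put $A\phi=\chi(t)e^{-\gamma t}y$, where

$$
y(x,t)=\frac1{2\pi}\int e^{\mathrm i(x\xi+t\xi^3)}q(\xi)\,d\xi.
$$

The bound in $C_b(\mathbb R;H^s)$ is immediate. Every derivative of the part with $|\xi|\le1$ is bounded by a multiple of $\|q\|_{L^2}$. After the cutoff, that part is therefore bounded in $Y^s$.

For the remaining part $y_1$, the substitution $\tau=\xi^3$ and Plancherel's theorem give

$$
\|\partial_x^ly_1(x,\cdot)\|^2_{H^\alpha(\mathbb R)}\simeq\int_{|\xi|>1}|\xi|^{6\alpha+2l-2}|q(\xi)|^2\,d\xi.
$$

Taking $\alpha=(s+1-l)/3$ gives the smoothing bounds, and continuity in $x$ follows by dominated convergence. Taking $\alpha=0$ and $l\le s+1$, and integrating over $I$, gives the bound in $L^2(\mathbb R;H^{s+1}(I))$ for integer $s$. Interpolation gives it for all $s\ge0$. ∎

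Now consider

$$
Pu=f,\qquad u(0)=\phi,\qquad Bu=h\qquad(0<t<T). \tag{11}
$$

Here $f\in F^0_T$, solutions lie in $C([0,T];L^2)$, and $Bu$ is defined as in Section 1.

For $\phi\in H^s(I)$ and $f\in F^s_T$, define $\psi_k$ for $3k\le s$ by

$$
\psi_0=\phi,\qquad\psi_{k+1}=\partial_t^kf(0)-\psi_k'''-\gamma\psi_k.
$$

If $u\in C([0,T];H^s)$ satisfies $Pu=f$ and $u(0)=\phi$, then (9) and induction on $k$ give

$$
\partial_t^ku\in C([0,T];H^{s-3k}),\qquad\partial_t^ku(0)=\psi_k\qquad(3k\le s). \tag{12}
$$

**Proposition 4.** *Problem (11) has at most one solution. For admissible $s$ there is a bounded linear map $S^s_T:H^s(I)\times G^s_T\times F^s_T\to Y^s_T$ such that $S^s_T(\phi,h,f)$ solves (11), provided that*

$$
h_i^{(k)}(0)=B_i\psi_k\qquad\text{whenever }3k+m_i<s-\tfrac12. \tag{13}
$$

**Proof.** *Uniqueness.* Let $u$ solve (11) with zero data, and put $U(t)=\int_0^tu\,dt'$. Then $U_{xxx}=-u-\gamma U$. Hence $U\in C^1([0,T];L^2)\cap C([0,T];H^3)$ and $PU=0$. Since $(BU)'=Bu=0$ and $U(0)=0$, we also have $BU=0$.

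Given $T'<T$, choose a smooth $\kappa(t)$ equal to $1$ on $[0,T']$ and to $0$ near $T$. Extended by zero, $\kappa U$ belongs to $H^1(\mathbb R;L^2)\cap L^2(\mathbb R;H^3)$. Taking the Fourier transform and using uniqueness in Lemma 1 gives $\kappa U=R(\kappa'U,0)$. By causality, $U=0$ on $[0,T']$. Hence $u=0$.

*Existence.* The spaces $F^s$ and $G^s$ are Hilbert spaces, so the extensions of $f$ and $h$ of least norm depend linearly and boundedly on $f$ and $h$. Use these extensions, and set

$$
w=R(f,0),\qquad z=w+A(\phi-w(0))\in Y^s,\qquad g=h-Bz\in G^s.
$$

Then $z(0)=\phi$, and $Pz=f$ for $0<t<T$. Define

$$
g_i^+(t)=\mathbf 1_{t>0}\Big(g_i(t)-\chi(t)\sum_{k:\ 3k+m_i<s-1/2}g_i^{(k)}(0)\frac{t^k}{k!}\Big).
$$

Since $s$ is admissible, (S2) applies with $\alpha=(s+1-m_i)/3$. Thus $g\mapsto g^+$ is bounded on $G^s$, and

$$
S^s_T(\phi,h,f):=\big(z+R(0,g^+)\big)\big|_{0<t<T}
$$

is bounded and linear. By causality and continuity, $R(0,g^+)$ vanishes at $t=0$. So the equation and the initial condition hold.

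If (13) holds, then (12) applied to $z$ shows that every coefficient $g_i^{(k)}(0)=h_i^{(k)}(0)-B_i\psi_k$ in the sum is zero. Thus $g^+=h-Bz$ on $(0,T)$, and the boundary conditions hold too. ∎

## 6. Proof of the Theorem

Write the equation as

$$
Pu=N(u),\qquad N(u)=\gamma u-u_x-uu_x.
$$

### Step 1. The contraction in $L^2$

Let $S=S^0_T$. For $s=0$, condition (13) is empty. In this step $0<t\le T$, and all constants are independent of $t$.

By (S3), $\|u\|_{L^4(0,t;L^\infty)}\lesssim\|u\|_{Z_t}$. Hence

$$
\|uv_x\|_{L^{4/3}(0,t;L^2)}\lesssim\|u\|_{Z_t}\|v\|_{Z_t},\qquad\|\gamma u-u_x\|_{L^{4/3}(0,t;L^2)}\lesssim\|u\|_{Z_t}.
$$

By (S3) and Minkowski's inequality, $H^{1/3}(\mathbb R;L^2)\subset L^6(\mathbb R;L^2)$. By duality, $L^{6/5}(\mathbb R;L^2)\subset F^0$. For any interval $J\subset(0,t)$, Hölder's inequality now gives

$$
\big\|S\big(0,0,\mathbf 1_J(N(u)-N(v))\big)\big\|_{Z_t}\le C_0|J|^{1/12}\big(1+\|u\|_{Z_t}+\|v\|_{Z_t}\big)\|u-v\|_{Z_t}. \tag{14}
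$$

Enlarge $C_0$ so that also $\|S(d,0)\|_{Z_t}\le C_0\|d\|_{X^0}$ for $d=(\phi,h)$. Fix $T_*\in(0,T]$ with

$$
C_0T_*^{1/12}(1+4C_0r)\le\tfrac12.
$$

This is the only restriction on $T_*$.

By Proposition 4, a function $u\in Z_{T_*}$ solves (1) if and only if it is a fixed point of

$$
\Gamma_d(u)=S\big(d,\mathbf 1_{(0,T_*)}N(u)\big)\big|_{0<t<T_*}.
$$

Let $\|d\|_{X^0}<r$. By (14), $\Gamma_d$ maps the closed ball of radius $2C_0r$ in $Z_{T_*}$ into its interior, with Lipschitz constant at most $\frac12$. Let $\Phi_0(d)$ be its fixed point.

The map $(d,u)\mapsto\Gamma_d(u)$ is a continuous polynomial, and its derivative in $u$ has norm at most $\frac12$ at the fixed point. By the analytic implicit function theorem, $\Phi_0$ is analytic with values in $Z_{T_*}$. The same polynomial is continuous with values in $Y^0_{T_*}$. Hence $\Phi_0(d)=\Gamma_d(\Phi_0(d))$ is analytic with values in $Y^0_{T_*}$.

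For uniqueness, let $u,v\in Z_{T_*}$ be any two solutions with the same data, and suppose they agree on $[0,t_0]$. Proposition 4 and (14) with $J=(t_0,t)$ give

$$
\|u-v\|_{Z_t}\le C_0(t-t_0)^{1/12}\big(1+\|u\|_{Z_{T_*}}+\|v\|_{Z_{T_*}}\big)\|u-v\|_{Z_t}.
$$

So they agree for a further time that does not depend on $t_0$. Starting from $t_0=0$, finitely many steps give $u=v$.

### Step 2. A gain of a quarter derivative

We claim that, for every $\sigma\ge0$,

$$
N:Y^\sigma_{T_*}\to F^{\sigma+1/4}_{T_*}\quad\text{is a continuous polynomial.} \tag{15}
$$

Since $N$ is local in time, it suffices to bound its linear and bilinear parts on the whole time axis. The linear part is bounded by the definitions of the spaces.

Let $u,v\in Y^\sigma$. Uniformly in $x$, we have $u(x,\cdot)\in H^{(\sigma+1)/3}(\mathbb R)$ and $v_x(x,\cdot)\in H^{\sigma/3}(\mathbb R)$. Applying (S3) in $t$ and integrating over $I$ gives

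$$
\|uv_x\|_{H^{\sigma/3-1/4}(\mathbb R;L^2(I))}\lesssim\|u\|_{Y^\sigma}\|v\|_{Y^\sigma}.
$$

This is the time regularity required in $F^{\sigma+1/4}$.

Spatial regularity is required only when $\sigma>\frac34$. In that case $H^\sigma(I)$ is an algebra, so

$$
\|uv_x\|_{L^2(\mathbb R;H^\sigma)}\lesssim\|u\|_{C_b(\mathbb R;H^\sigma)}\|v\|_{L^2(\mathbb R;H^{\sigma+1})}.
$$

This proves (15).

### Step 3. The bootstrap

Given an admissible $s>0$, choose admissible numbers $0=s_0<s_1<\dots<s_n=s$ with gaps at most $\frac14$. For $d\in X^s$ with $\|d\|_{X^0}<r$, define

$$
\Phi_j(d)=S^{s_j}_{T_*}\big(d,\,N(\Phi_{j-1}(d))\big)\qquad(j=1,\dots,n),
$$

where the boundary data are restricted to $(0,T_*)$. By (15) and Proposition 4, each $\Phi_j$ is analytic with values in $Y^{s_j}_{T_*}$.

Now let $d$ be $s$-compatible, and let $u=\Phi_0(d)$ be the solution from Step 1. We show by induction that $\Phi_j(d)=u$.

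Suppose that $u=\Phi_{j-1}(d)$. Then $u\in Y^{s_{j-1}}_{T_*}$, and $u$ solves (11) on $(0,T_*)$ with $f=N(u)\in F^{s_j}_{T_*}$. We have

$$
\psi_k=\partial_t^ku(0)=\phi_k\qquad(3k\le s_{j-1}).
$$

The first equality is (12). The second follows by differentiating (1) in time. Leibniz's rule applies because (12) gives $u\in C^{k-1}([0,T_*];H^3)$ when $k\ge1$.

Condition (13) at level $s_j$ involves only indices with $3k<s_j-\frac12<s_{j-1}$. It therefore follows from (2). Hence $\Phi_j(d)$ and $u$ solve the same linear problem, and they coincide by Proposition 4.

The map $\Phi=\Phi_n$ has all the required properties. ∎
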